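# One stretch makes a convex body universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Schuster proved that every non-symmetric convex body has a linear image whose rotations generate a dense set of convex bodies by Minkowski addition and subtraction. We show that a single stretch, in almost any direction, suffices. We also determine all closed subgroups of O(n) that can replace the rotation group in their theorem. They are the groups transitive on the sphere, with the one exception SU(2). For polytopes in dimension at least three, we upgrade density to an exact representation of all smooth bodies.

## 1. Introduction

Let $n\ge2$, let $S$ be the unit sphere of $\mathbb R^n$, and let $G\subset O(n)$ be a closed subgroup. For a convex body $K$ with support function $h_K$, let $\mathcal M_G(K)$ be the closure of the set of sums $\sum\lambda_i g_iK$ with $\lambda_i\ge0$ and $g_i\in G$. A convex body $M$ is a *generalized $\mathcal M_G(K)$-body* if $M+T_1=T_2$ for some $T_1,T_2\in\mathcal M_G(K)$. We call $K$ *$G$-universal* if these bodies are dense among all convex bodies, and *universal* if this holds for $G=SO(n)$. A body is *non-symmetric* if it has no centre of symmetry.

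Let $\pi_m$ be the orthogonal projection onto the space $\mathcal H_m$ of spherical harmonics of order $m$. A body $K$ is universal if and only if $\pi_mh_K\neq0$ for all $m$ [8, Theorem 2].

### Known results

Schneider [6, 7] introduced universal bodies and showed that suitable triangles are universal. Alesker [1] proved the corresponding density theorem for the class generated by all $SL(n)$-images of any non-symmetric body.

The best result known to us is that of Schneider and Schuster [8]: *if $K$ is non-symmetric, then $AK$ is universal for almost all $A\in GL(n)$ near the identity.* Their proof uses a generic linear map of a plane, followed by a dilatation of the orthogonal complement. They also prove a version for symmetric bodies.

### New results

For $u\in S$ and $t>0$, define the *stretch*
$$A_{u,t}\,x=x+(t-1)\langle x,u\rangle u .$$
We say that a property holds for *generic* $(u,t)$ if, for almost every $u$, it holds for all but countably many $t$. In particular it then holds for stretches arbitrarily close to the identity. Groups are considered up to conjugacy in $O(n)$, and $G^0$ denotes the identity component.

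**Theorem A.** *Let $G\subset O(n)$ be a closed subgroup.*

**(a)** *Suppose that $G$ is transitive on $S$ and $G^0$ is not $Sp(k)\subset SO(4k)$. If $K$ is non-symmetric, then $A_{u,t}K$ is $G$-universal for generic $(u,t)$.*

**(b)** *Suppose that $G^0=Sp(k)$ and $G\ne Sp(1)$. If $K$ is non-symmetric, there is a two-dimensional subspace $E$ such that $(B\oplus I_{E^\perp})K$ is $G$-universal for almost every positive definite map $B$ of $E$. Thus two orthogonal stretches suffice.*

**(c)** *In the remaining cases, where $G$ is not transitive or $G=Sp(1)=SU(2)\subset SO(4)$, there is a non-symmetric body with interior points that has no $G$-universal linear image.*

**(d)** *Let $G$ be any transitive group, and let $K$ be symmetric and not a point. For generic $(u,t)$, the generalized $\mathcal M_G(A_{u,t}K)$-bodies are dense among the origin symmetric bodies if $K$ has centre $0$, and among all symmetric bodies otherwise.*

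Part (a) is new already for $SO(n)$. It also covers, for instance, $U(k)$, $G_2$ and $\mathrm{Spin}(9)$. Some perturbation is needed, as bodies of constant width show, so the rank of $A_{u,t}-I$ is the least possible. We do not know whether one stretch suffices in (b). Part (d) is a direct extension of the argument in [8].

For $SO(n)$ we determine exactly which directions work. Call $u$ *good* for $K$ if $A_{u,t}K$ is universal for all but countably many $t$.

**Theorem B.** *A direction $u$ is good for $K$ if and only if some body $A_{u,t}K$ has non-zero harmonics of orders $1$ and $3$. In particular, if $\pi_1h_K\ne0$ and $\pi_3h_K\neq0$, then every direction is good. If $n=2$, every direction is good for every non-symmetric body.*

Bad directions exist for $n\ge3$. A regular pentagon in $u^\perp$ is fixed by all $A_{u,t}$ and has no harmonic of order 3.

The countable exceptional set can be dense. Take an isosceles triangle in $\mathbb R^2$ with outer normals at angles $\pm\alpha$ and $\pi$. For odd $m\ge3$, its $m$-th Fourier coefficient is a non-zero multiple of $\cos m\alpha-\cos\alpha$. So the triangle is not universal when $\alpha\in\pi\mathbb Q$, and stretching along its axis moves $\alpha$ through $(0,\pi/2)$.

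For polytopes the conclusion can also be strengthened.

**Theorem C.** *Let $n\ge3$ and let $P$ be a non-symmetric polytope. Then*
$$\liminf_{m\to\infty} m^2\|\pi_mh_P\|_2>0 .$$
*If $P$ is universal, as it is after a generic stretch, then every convex body whose support function lies in the Sobolev space $H^{(n+2)/2}(S)$ is a generalized $\mathcal M_{SO(n)}(P)$-body.*

From [8] we take the use of analyticity and the idea of degenerating $K$ to a projection. A strong stretch degenerates $K$ to a segment, which has no odd harmonics of order at least 3. The main new step is to recover these harmonics from the second-order term of the degeneration. That term is a pairing of two Hessians, and a geometric argument shows that the pairing is positive.

## 2. Preliminaries

We identify functions on $S$ with their positively 1-homogeneous extensions, and derivatives refer to these extensions. We write
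$$(f_1,f_2)=\int_Sf_1f_2\,d\sigma,\qquad gf=f\circ g^{-1},\qquad \mathcal H=\bigoplus_m\mathcal H_m \quad\text{(finite sums)}.$$
A *plane* is a two-dimensional linear subspace, and $K|E$ is the orthogonal projection of $K$ to $E$. When $u\in S$ is fixed, we write $x=su+y$ with $y\in u^\perp$.

### 2.1. A criterion for universality

For $f\in C(S)$, let $V(f)$ be the closed linear span of $Gf$ in $C(S)$, and put
$$\operatorname{Ann}(f)=\{Y\in\mathcal H:(gf,Y)=0\text{ for all }g\in G\},\qquad \operatorname{Ann}(K)=\operatorname{Ann}(h_K).$$

**Lemma 1.** *Let $G$ be transitive. There is an orthogonal decomposition $\mathcal H=U(f)\oplus \operatorname{Ann}(f)$, where $U(f)$ is a dense subspace of $V(f)$ whose elements have the form $\int_G\varphi(g)\,gf\,dg$ with $\varphi\in C(G)$.*

*Proof.* By Frobenius reciprocity, each $G$-isotypic component $C_\tau$ of $C(S)$ has finite dimension. It is preserved by every $\pi_m$, so it lies in $\mathcal H$. Thus $\mathcal H=\bigoplus C_\tau$.

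The projection $p_\tau$ onto $C_\tau$ is given by integration over $G$ against a continuous function. Let $U(f)$ be the span of all $gp_\tau f$. Its elements have the stated form, and it is dense in $V(f)$ by the Peter–Weyl theorem. Taking orthogonal complements in each $C_\tau$ gives the decomposition. ∎

Splitting $\varphi$ into positive and negative parts shows that every body $M$ with $h_M\in U(h_K)$ is a generalized $\mathcal M_G(K)$-body. Bodies with support function in $\mathcal H$ are dense among all convex bodies. The same holds within the symmetric and the origin symmetric bodies [8, §2].

Conversely, if $K$ is $G$-universal, then $V(h_K)=C(S)$, since differences of support functions are dense. Averaging over $G$ then shows that the space of invariant continuous functions is one-dimensional, so $G$ is transitive. Hence
$$K\text{ is $G$-universal}\iff G\text{ is transitive and }\operatorname{Ann}(K)=0. \tag{1}$$

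**Lemma 2.** *Let $p\mapsto A_p\in GL(n)$ be an analytic map on a connected real analytic manifold, and let $X\subset\mathcal H$ be a finite-dimensional $G$-invariant subspace. Suppose that $X\cap\operatorname{Ann}(L)=0$ for some $L$ in the closure of the family of bodies $cA_pK$, $c>0$. Then $\{p:X\cap\operatorname{Ann}(A_pK)\ne0\}$ is the zero set of a non-zero analytic function.*

*Proof.* For a basis $(Y_i)$ of $X$, put
$$D(L)=\det\Big(\int_G(gh_L,Y_i)(gh_L,Y_j)\,dg\Big)_{i,j}.$$
This is a homogeneous polynomial in the numbers $(h_L,Y_i)$, and it is non-zero exactly when $X\cap\operatorname{Ann}(L)=0$. The functions $A\mapsto(h_{AK},Y_i)$ are analytic [8, §3]. So $D(A_pK)$ is analytic in $p$. By continuity and homogeneity of $D$, it is not identically zero. ∎

A non-zero analytic function on $S\times(0,\infty)$ is non-zero for generic $(u,t)$. Countably many generic properties hold simultaneously for generic $(u,t)$.

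### 2.2. Segments, and proof of Theorem A(d)

Let $G$ be transitive. As $t\to\infty$, the body $t^{-1}A_{u,t}K$ tends to $L=K|\mathbb Ru$. We have $h_L=a|s|+bs$, where $a$ and $b$ are the values at $u$ of the even and odd parts of $h_K$. Recall the classical formula
$$\int_S|\langle u,x\rangle|\,Y(x)\,d\sigma(x)=a_mY(u)\quad(Y\in\mathcal H_m),\qquad a_m\neq0\text{ for even }m. \tag{2}$$
The $G$-orbit of $L$ is its $O(n)$-orbit. So $\operatorname{Ann}(L)$ is the sum of those $\mathcal H_m$ for which $\pi_mh_L=0$.

If $K$ is not a point, then $a\ne0$ for a dense set of $u$. If $K\neq-K$, then $b\ne0$ on a non-empty open set. Let $\mathcal H'$ be the sum of all $\mathcal H_m$ with $m$ even, together with $\mathcal H_1$ if $K\ne-K$. Applying Lemma 2 to the finite partial sums, we obtain, for every $K$ that is not a point,
$$\mathcal H'\cap\operatorname{Ann}(A_{u,t}K)=0\quad\text{for generic }(u,t). \tag{3}$$
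If $K$ is symmetric, all the other $\mathcal H_m$ lie in $\operatorname{Ann}(A_{u,t}K)$. Hence $U(h_{A_{u,t}K})=\mathcal H'$ for generic $(u,t)$, which proves Theorem A(d). ∎

### 2.3. Transitive groups

Let $W\subset\mathcal H$ be a non-zero finite-dimensional subspace invariant under a transitive group, with orthonormal basis $Y_1,\dots,Y_N$. The function $\sum Y_i^2$ is constant on $S$. So a positive multiple $\Phi$ of $(Y_1,\dots,Y_N)$ satisfies $|\Phi(x)|=|x|$. Put
$$Z^W(x,x')=\langle\Phi(x),\Phi(x')\rangle,\qquad Z^W_u=Z^W(u,\cdot)\in W .$$
This kernel is symmetric and invariant under the group. We say that $W$ has *property* (R) if, for every plane $E$, the restriction of $Z^W$ to $E\times E$ is invariant under the rotations of $E$.

By the classification of Montgomery–Samelson and Borel [4, 2], the closed connected subgroups of $O(n)$ that are transitive on $S$ are:

- $SO(n)$;
- $U(k)$ with $k\ge2$ and $SU(k)$ with $k\ge3$, for $n=2k$;
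- $Sp(k)$ with $k\ge1$, and $Sp(k)U(1)$, $Sp(k)Sp(1)$ with $k\ge2$, for $n=4k$;
- $G_2$, $\mathrm{Spin}(7)$, $\mathrm{Spin}(9)$, for $n=7,8,16$.

The next lemma combines the known weak symmetry of these homogeneous spheres (cf. [5]) with Selberg's argument [9].

**Lemma 3.** *Let $G$ be a group on this list other than $Sp(k)$. Then every isotypic component of $\mathcal H$ is irreducible. Every invariant $W$ as above has property* (R) *and satisfies*
$$Z^W_u(su+y)=Z^W_u(su-y). \tag{4}$$

*Proof.* We claim that there is $\rho\in O(n)$ normalizing $G$ such that, for every orthonormal pair $u,v$, some element of $G\rho$ fixes $u$ and sends $v$ to $-v$. It suffices to check one $u$.

- For $SO(n)$, take a reflection as $\rho$.
- For $G_2$ and $\mathrm{Spin}(7)$, take $\rho=I$. The stabilizer of $u$ is transitive on $S\cap u^\perp$.
- For $\mathrm{Spin}(9)$, take $\rho=I$. The stabilizer $\mathrm{Spin}(7)$ acts on $u^\perp=\mathbb R^7\oplus\mathbb R^8$ and is transitive on $S^6\times S^7$.
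- For $U(k)$ and $SU(k)$, take complex conjugation and $u=e_1$. Conjugation negates the first coordinate of $v$, which is imaginary. The stabilizer is transitive on spheres in the remaining coordinates.
- For $Sp(k)U(1)$ and $Sp(k)Sp(1)$, take $\rho x=jxj^{-1}$ and $u=e_1$. Then $G\rho$ contains conjugation by every unit quaternion orthogonal to $1$ and $i$. Choose one that is also orthogonal to the imaginary quaternion $v_1$. This negates $v_1$, and $Sp(k-1)$ takes care of the remaining coordinates.

By the claim, any two points of $S$ are interchanged by an element of $G\rho$. Hence every continuous $G$-invariant kernel satisfies $\kappa(x',x)=\kappa(\rho x,\rho x')$. On the algebra of integral operators with such kernels, transposition therefore both preserves and reverses products, so the algebra is commutative. It contains the $G$-endomorphisms of each isotypic component, so these components are irreducible.

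A symmetric invariant kernel is invariant under $G\rho$. By the claim, its restriction to a plane is invariant under all reflections of that plane. This gives (R) and (4). ∎

## 3. Two lemmas on Hessians

For $W$ as in §2.3 and $u\in S$, let $B_W(u)$ be the restriction of the quadratic form $-D^2Z^W_u(u)$ to $u^\perp$.

**Lemma 4.** *Suppose that $W$ consists of odd functions, has property* (R), *and is not contained in $\mathcal H_1$. Then:*

1. *$B_W(u)$ is positive semidefinite, of rank at least $n/2$.*
2. *The planes through $u$ on which all functions of $W$ are linear lie in a common subspace of dimension at most $n/2$.*

*Proof.* Let $v\perp u$ be a unit vector. Differentiating $|\Phi(x)|^2=|x|^2$ twice gives
$$B_W(u)[v,v]=|D\Phi(u)v|^2-1 .$$
By (R), the spherical curve $\theta\mapsto\Phi(u\cos\theta+v\sin\theta)$ has constant speed $|D\Phi(u)v|$. Since $\Phi$ is odd, the curve joins antipodal points in time $\pi$. So its speed is at least 1. Equality holds exactly when the curve is a great circle with unit speed, that is, when $\Phi$ is linear on $\operatorname{span}(u,v)$.

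Thus $B_W(u)\ge0$, and $\Phi$ is linear on a plane through $u$ exactly when that plane lies in
$$L_u=\mathbb Ru\oplus\ker B_W(u).$$
It follows that $\Phi(x)=D\Phi(u)x$ for $x\in L_u$, so $\Phi$ is linear on all of $L_u$.

For a unit vector $x\in L_u$ we therefore have $L_u\subset L_x$. By transitivity the dimensions agree, so $L_u=L_x$. Hence two of these subspaces either coincide or meet only in $0$. They do not all coincide, because $\Phi$ is not linear. So $\dim L_u\le n/2$, which proves both assertions. ∎

**Lemma 5.** *For each odd $m\ge3$ there is a constant $c_m\neq0$, depending only on $m$ and $n$, with the following property. If $u\in S$, $Y\in\mathcal H_m$, and $F:u^\perp\to\mathbb R$ is bounded, even and smooth, then*
$$\lim_{\varepsilon\to0}\varepsilon^{-2}\int_S s\,F(\varepsilon y/s)\,Y\,d\sigma=c_m\operatorname{tr}\big(D^2F(0)\;D^2Y(u)|_{u^\perp}\big).$$

*Proof.* Neither side changes if we replace $Y$ by $\frac12(Y(su+y)+Y(su-y))$. So assume that $Y$ is even in $y$, and hence odd in $s$. Write $Y=|x|^{1-m}P$ with $P$ a homogeneous harmonic polynomial. Then $P/s$ is a polynomial.

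Since $(s,Y)=0$, we may subtract $F(0)$ from $F$. We have $|F(z)-F(0)|\le C|z|^2$ for all $z$. By dominated convergence the limit equals
$$\frac12\int_S D^2F(0)[y,y]\,\frac{P}{s}\,d\sigma .$$
After diagonalizing $D^2F(0)$, it suffices to show that, for unit $v\perp u$, the integral $\int_S\langle x,v\rangle^2s^{-1}P\,d\sigma$ is a fixed non-zero multiple of
$$\partial_v^2Y(u)=\partial_v^2P(u)-(m-1)P(u).$$

In polar coordinates, this integral is a fixed positive multiple of $J(0)$, where
$$J(\xi)=\int_{\mathbb R^n}\langle x,v\rangle^2\,\frac{P(x)}s\,e^{-|x|^2/2}e^{-i\xi s}\,dx .$$
By Hecke's identity [10, Ch. IV, §3], the Fourier transform of $Pe^{-|x|^2/2}$ is $(2\pi)^{n/2}(-i)^m$ times the same function. Therefore
$$J'(\xi)=i(-i)^m(2\pi)^{n/2}\big(\xi^{m-2}\partial_v^2P(u)-\xi^mP(u)\big)e^{-\xi^2/2}.$$
Since $J(\infty)=0$, we have $J(0)=-\int_0^\infty J'(\xi)\,d\xi$. The assertion now follows from
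$$\int_0^\infty\xi^me^{-\xi^2/2}\,d\xi=(m-1)\int_0^\infty\xi^{m-2}e^{-\xi^2/2}\,d\xi. \qquad∎$$

## 4. Proof of Theorem A(a)–(c)

### Part (a)

Since $S$ is connected, $G^0$ is transitive. So we may assume that $G$ is connected. By Lemma 3, $\mathcal H$ is a sum of countably many pairwise non-isomorphic irreducible subspaces. Each lies in some $\mathcal H_m$, and every invariant subspace is a sum of some of them.

By (1), (3) and Lemma 2, it suffices to prove the following: if $W\subset\mathcal H_m$ is irreducible and $m\ge3$ is odd, then $W\not\subset\operatorname{Ann}(A_{u,t}K)$ for some $(u,t)$.

Suppose this fails. For $\varepsilon>0$ define
$$(T_\varepsilon f)(u)=\int_Sf\big(\varepsilon x+(1-\varepsilon)\langle x,u\rangle u\big)\,Z^W_u(x)\,d\sigma(x),\qquad u\in S.$$
This is a bounded operator on $C(S)$ that commutes with $G$. By assumption,
$$(T_\varepsilon h_K)(u)=\varepsilon\,(h_{A_{u,1/\varepsilon}K},Z_u^W)=0\quad\text{for all }u .$$
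So $T_\varepsilon$ vanishes on $V(h_K)$.

Since $K$ is non-symmetric, $h_K$ has a non-zero component in some irreducible $W'\subset\mathcal H_{m'}$ with $m'\ge3$ odd. By Lemma 1, $W'\subset V(h_K)$. Fix $u$ and put $f=Z_u^{W'}$. Then $T_\varepsilon f=0$ for all $\varepsilon>0$.

The function $f$ is odd, and it is even in $y$ by (4). So it vanishes on $u^\perp$. Since $f$ is Lipschitz, the smooth even function $F(z)=f(u+z)$ on $u^\perp$ is bounded. For $s\neq0$ we have $f(su+\varepsilon y)=sF(\varepsilon y/s)$. Lemma 5 now gives
$$0=\lim_{\varepsilon\to0}\varepsilon^{-2}(T_\varepsilon f)(u)=c_m\operatorname{tr}\big(B_{W'}(u)B_W(u)\big).$$
If the product of two positive semidefinite operators has trace zero, their ranges are orthogonal. By Lemma 4, both ranges have dimension at least $n/2$, whereas $\dim u^\perp=n-1$. This is a contradiction. ∎

### Part (b)

Let $Sp(k)$ act on $\mathbb H^k$ from the left. We first find a $G$-orbit $\mathcal E$ of planes with two properties:

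**(i)** every rotation of a plane in $\mathcal E$ is induced by an element of $G$;

**(ii)** an odd function in $\mathcal H$ that is linear on every plane in $\mathcal E$ is linear.

To check (ii), fix $m$ and let $W$ be the space of all such functions in $\mathcal H_1\oplus\mathcal H_3\oplus\dots\oplus\mathcal H_{2m+1}$. By Lemma 4, it suffices to show that $W$ has property (R) and that the planes of $\mathcal E$ through one unit vector span more than $n/2$ dimensions.

*The case $k\ge2$.* We may assume $G=Sp(k)$. Let $\mathcal E$ consist of the real spans of pairs that are orthonormal for the quaternionic inner product. This is the orbit of $\mathbb Re_1+\mathbb Re_2$, and real rotation matrices give (i).

The family $\mathcal E$, and hence $W$, is invariant under $Sp(k)Sp(1)$. So $W$ has property (R) by Lemma 3. The planes of $\mathcal E$ through $e_1$ span $\mathbb Re_1\oplus\mathbb H^{k-1}$, which has dimension $n-3>n/2$.

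*The case $k=1$.* Every plane has the form $p\,\mathbb C_J$, where $|p|=1$, $J$ is an imaginary unit quaternion and $\mathbb C_J=\mathbb R+\mathbb RJ$. The rotations of this plane are induced by the left multiplications by $pe^{\theta J}p^{-1}$. This gives (i) and (R) for any orbit $\mathcal E$.

Since $G\neq Sp(1)$, some $\gamma\in G\setminus\{I\}$ fixes $1$. It normalizes $Sp(1)$, so it is an automorphism of $\mathbb H$ and acts as a non-trivial rotation of $\operatorname{Im}\mathbb H$. Choose $J$ with $\gamma J\ne\pm J$, and let $\mathcal E$ be the orbit of $\mathbb C_J$. The planes $\mathbb C_J$ and $\mathbb C_{\gamma J}$ contain $1$ and span $3>n/2$ dimensions.

The rest of the proof treats both cases together.

*Step 1: $K|E$ is non-symmetric for some $E\in\mathcal E$.* Otherwise the odd part $f$ of $h_K$ is linear on every plane in $\mathcal E$. The same then holds for every function in $V(f)$. By (ii), $U(f)\subset\mathcal H_1$. By density $f$ is linear, so $K$ is symmetric, a contradiction.

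Fix such an $E$. By part (a) in dimension two, there is a positive definite map $B_0$ of $E$ such that $L=B_0(K|E)$ is universal in $E$.

*Step 2: $\operatorname{Ann}(L)=0$.* By (i), $V(h_L)$ contains every continuous positively 1-homogeneous function that depends only on the projection to one plane $E'\in\mathcal E$.

Let $Y\in\operatorname{Ann}(L)$. Then $Y$ is orthogonal to $\langle u,\cdot\rangle$ and $|\langle u,\cdot\rangle|$ for all $u$. By (2), $Y$ contains only odd orders $m\ge3$. Put $Y^\sharp=\sum_m c_m\pi_mY$.

Let $u,v$ be an orthonormal basis of a plane $E'\in\mathcal E$, and let $F(z)=(1+\langle z,v\rangle^2)^{-1}$. The function $sF(\varepsilon y/s)$, extended by $0$ at $s=0$, is continuous and depends only on the projection to $E'$. So it is orthogonal to $Y$, and Lemma 5 gives $\partial_v^2Y^\sharp(u)=0$.

This holds for all such $u,v$. Hence the restriction $\psi$ of $Y^\sharp$ to the unit circle of $E'$ satisfies $\psi''+\psi=0$, that is, $Y^\sharp$ is linear on $E'$. By (ii), $Y^\sharp$ is linear. So $Y^\sharp=0$, and $Y=0$.

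*Step 3.* As $\tau\to\infty$, the bodies $\tau^{-1}(\tau B_0\oplus I)K$ tend to $L$. Apply Lemma 2 on the cone of positive definite maps of $E$, with $X=\mathcal H_0\oplus\dots\oplus\mathcal H_m$ for each $m$. The zero set of a non-zero analytic function has measure zero, so (1) completes the proof. ∎

### Part (c)

The non-transitive case follows from (1). Let $G=Sp(1)$, and let $K$ be the sum of the unit ball and a triangle $T$ lying in a plane. Let $A\in GL(4)$. The odd part of $h_{AK}$ is that of $h_{AT}$, and $AT\subset p\,\mathbb C_J$ for some $p$ and $J$.

Right multiplication by $J$ turns $\mathbb R^4$ into the Hermitian space $\mathbb C^2$, and each $gAT$ with $g\in G$ lies in a complex line. So $h=h_{gAT}$ has the form $\psi(\zeta(z))$, where $\zeta$ is a complex linear functional and $\psi$ is positively homogeneous on $\mathbb C$.

The polynomial $Y=z_1^2\bar z_2$ is harmonic of degree 3 and satisfies $Y(e^{i\theta}z)=e^{i\theta}Y(z)$. Hence
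$$\int_ShY\,d\sigma=\int_S\Big(\frac1{2\pi}\int_0^{2\pi}\psi\big(e^{i\theta}\zeta(z)\big)e^{i\theta}\,d\theta\Big)Y(z)\,d\sigma(z).$$
The inner integral is a constant multiple of $\overline{\zeta(z)}$. This is a real linear function of $z$, so the whole integral vanishes. Thus $0\ne\operatorname{Re}Y\in\operatorname{Ann}(AK)$, and $AK$ is not $G$-universal. ∎

## 5. Proof of Theorem B

Fix $u$. We use the standard separation of variables. The space $\mathcal H_m$ is spanned by the functions
$$Y_{m,Q}(u\cos\theta+\omega\sin\theta)=Q(\omega)\,\sin^\ell\!\theta\;p_{m-\ell}(\cos\theta),\qquad\omega\in S\cap u^\perp. \tag{5}$$
Here $Q$ is a homogeneous harmonic polynomial on $u^\perp$ of degree $\ell\le m$. The $p_j$ are the orthonormal Gegenbauer polynomials for the weight $\sin^{2\lambda}\theta\,d\theta$ on $(0,\pi)$, where $\lambda=\ell+(n-2)/2$. The polynomial $p_j$ has the parity of $j$. For $n=2$, only $\ell=0,1$ occur, and $S\cap u^\perp$ carries counting measure.

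**Lemma 6.** *Let $m$ be odd, and suppose that $\pi_mh_{A_{u,t}K}=0$ for all $t>0$. Then $\pi_jh_K=0$ for all odd $j$ with $3\le j\le m$. If $n=2$, then $K$ is symmetric.*

*Proof.* Let $f$ be the odd part of $h_K$. For $Q$ of degree $\ell\le m$ put
$$\phi_Q(r)=\int_{S\cap u^\perp}f(ru+\omega)\,Q(\omega)\,d\omega,\qquad r\in\mathbb R .$$
This function has parity $(-1)^{\ell+1}$. It is a difference of Lipschitz convex functions, so $\mu=\phi_Q''$ is a finite signed measure.

Substituting $r=\cot\theta$ in the equation $(h_{A_{u,t}K},Y_{m,Q})=0$ gives
$$\int_0^\infty\phi_Q(tr)\,w(r)\,dr=0\quad(t>0),\qquad w(r)=\frac{p_{m-\ell}\big(r/\sqrt{1+r^2}\big)}{(1+r^2)^{(n+1+\ell)/2}}. \tag{6}$$
By Fubini's theorem, the $t$-derivative of the left side is
$$\phi_Q'(0+)\int_0^\infty rw(r)\,dr+\int_{(0,\infty)}\int_{\xi/t}^\infty rw(r)\,dr\,d\mu(\xi).$$
Differentiating once more, we obtain
$$\int_{(0,\infty)}\kappa(\xi/t)\,d\mu(\xi)=0\quad(t>0),\qquad\text{where }\kappa(r)=r^2w(r).$$

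In logarithmic coordinates this is a convolution equation on $\mathbb R$. Its kernel is non-zero and decays exponentially, because $|\kappa(r)|\le C\min(r^2,r^{-1})$. So the Fourier transform of the kernel is analytic and has isolated zeros. The Fourier transform of the finite measure is continuous and therefore vanishes identically. Hence $\mu=0$ on $(0,\infty)$, and
$$\phi_Q(r)=a+br\qquad(r\ge0).$$
Letting $r\to\infty$ gives $b=f(u)\int Q\,d\omega$, so $b=0$ unless $\ell=0$. If $\ell$ is even, then $a=0$ by parity.

Let $\ell\ge3$ be odd. Then $m-\ell$ is even, and
$$2\int_0^\infty w(r)\,dr=\int_0^\pi(1-\cos^2\theta)^{-(\ell-1)/2}\,p_{m-\ell}(\cos\theta)\,\sin^{2\lambda}\theta\,d\theta .$$
The first factor on the right is a power series in $\cos^2\theta$ with positive coefficients. We may integrate termwise by dominated convergence. By Rodrigues' formula, the term $\cos^{2j}\theta$ contributes zero if $2j<m-\ell$ and a positive amount otherwise. So $\int_0^\infty w\neq0$, and (6) gives $a=0$.

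We have shown that $\phi_Q$ is a multiple of $r$ for $\ell=0$, is constant for $\ell=1$, and vanishes for $2\le\ell\le m$. After subtracting a suitable linear function from $f$, all $\phi_Q$ with $\ell\le m$ vanish. By (5), the remainder is orthogonal to $\mathcal H_j$ for all $j\le m$. If $n=2$, there are no other $Q$, so the remainder is zero. ∎

*Proof of Theorem B.* By analyticity, $u$ is good if and only if none of the maps $t\mapsto\pi_mh_{A_{u,t}K}$ vanishes identically. The condition in the theorem is clearly necessary.

For sufficiency, replace $K$ by a suitable $A_{u,t}K$, so that $\pi_1h_K\neq0$ and $\pi_3h_K\ne0$. Lemma 6 then handles all odd $m$. If $n=2$, it handles all odd $m$, including $m=1$, for every non-symmetric $K$.

Let $m$ be even. If $K|\mathbb Ru$ is not a point, let $t\to\infty$ and use (2).

Otherwise the stretches only translate $K$, and we may assume $K\subset u^\perp$. The average of $h_K$ over the stabilizer of $u$ in $O(n)$ is a positive multiple of $|y|$, hence of $\int_{S\cap u^\perp}|\langle x,\omega\rangle|\,d\omega$. Take $Q=1$ in (5). By (2), $(h_K,Y_{m,1})$ is a non-zero multiple of $p_m(0)$, and $p_m(0)\neq0$ for even $m$. ∎

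## 6. Proof of Theorem C

### The lower bound

Computing the Euclidean Laplacian of the piecewise linear function $h_P$ gives, in the sense of distributions on $S$,
$$(\Delta_S+n-1)h_P=\mu:=\sum_e\operatorname{length}(e)\,\sigma_e .$$
The sum runs over the edges of $P$, and $\sigma_e$ is $(n-2)$-dimensional measure on the set of outer unit normals of $e$. Thus
$$\int_S Y\,d\mu=-(m-1)(m+n-1)\,(h_P,Y)\qquad(Y\in\mathcal H_m). \tag{7}$$

Since $P$ is non-symmetric, the even and odd parts of $\mu$ are both non-zero. Let $\nu$ be either of them. Then $\nu$ is a finite sum of signed measures $\nu_i$ of the same parity, with bounded densities on distinct great subspheres $S\cap u_i^\perp$.

Say $\nu_0\ne0$, and put $u=u_0$. Choose a homogeneous harmonic polynomial $Q$ on $u^\perp$ with $\int Q\,d\nu_0\neq0$ and $\int Q^2d\omega=1$. Its degree $\ell$ has the parity of $\nu$. For $m=\ell+j$ with $j\ge0$ even, the function $Y_{m,Q}$ in (5) has norm 1, and
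$$\int Y_{m,Q}\,d\mu=\sum_i\int Q(\omega)\,(\sin\theta)^{-(n-2)/2}\,q_j(\theta)\,d\nu_i,\qquad q_j(\theta)=\sin^\lambda\!\theta\;p_j(\cos\theta). \tag{8}$$

We use two classical facts [11, Theorems 7.32.2 and 8.21.8]. For fixed $\lambda>0$, the $q_j$ are uniformly bounded, and for each $\theta\in(0,\pi)$,
$$q_j(\theta)=\sqrt{2/\pi}\,\cos\big((j+\lambda)\theta-\lambda\pi/2\big)+o(1)\qquad(j\to\infty).$$

On the support of $\nu_0$ we have $\theta=\pi/2$. So the absolute value of the term $i=0$ in (8) tends to $\sqrt{2/\pi}\,\big|\int Q\,d\nu_0\big|>0$.

Let $i\neq0$. Since $n\ge3$, the function $(\sin\theta)^{-(n-2)/2}$ is integrable on the $(n-2)$-sphere $S\cap u_i^\perp$. On this sphere $\cos\theta$ is a non-zero linear function. Hence the image under $\theta$ of the measure $Q(\omega)(\sin\theta)^{-(n-2)/2}\nu_i$ has an $L^1$ density. By dominated convergence and the Riemann–Lebesgue lemma, the $i$-th term in (8) tends to zero.

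Together with (7), applied for both parities, this proves $\liminf m^2\|\pi_mh_P\|_2>0$.

### The representation

Let $P$ be universal and put $h_m=\pi_mh_P$. Then $\|h_m\|_2\ge c(1+m)^{-2}$ for all $m$, with $c>0$. Let $M$ be a convex body with $h_M\in H^{(n+2)/2}(S)$. Put $f_m=\pi_mh_M$ and $N_m=\dim\mathcal H_m\le C(1+m)^{n-2}$. On $SO(n)$ define
$$\varphi_m(g)=N_m\,\frac{(f_m,gh_m)}{\|h_m\|_2^2}.$$

For $n\ge3$ the spaces $\mathcal H_m$ are absolutely irreducible and pairwise inequivalent. By Schur's orthogonality relations, the $\varphi_m$ are mutually orthogonal, and
$$\int_{SO(n)}\varphi_m(g)\,h_{gP}\,dg=f_m,\qquad \|\varphi_m\|_2^2=N_m\frac{\|f_m\|_2^2}{\|h_m\|_2^2}\le C'(1+m)^{n+2}\|f_m\|_2^2 .$$
So $\varphi=\sum\varphi_m$ converges in $L^2(SO(n))$, and $h_M=\int\varphi(g)\,h_{gP}\,dg$. The negative and positive parts of $\varphi$ define bodies $T_1,T_2\in\mathcal M_{SO(n)}(P)$ with $M+T_1=T_2$. ∎
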